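\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title{Renormalization strips of the Hénon family\\ without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
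Consider a window of the quadratic family whose renormalization interval stays at distance at least $C$ from the critical point until it returns. We show that it extends to a renormalization strip of the Hénon family of height $C^K$, whatever its period and with no hyperbolicity assumption. In general the height cannot exceed $O(C^2)$, so no height serves for all windows. Nevertheless the sink of every window can be continued to every determinant in $(-1,1)$. The main tool is a transversality estimate for smooth maps close to the quadratic family, which is uniform over all combinatorics.
\end{abstract}

\section*{Introduction}

The family introduced by Hénon \cite{He},
\[h_{ab}\colon (x,y)\mapsto (x^2+a+y,\,-bx),\]
has determinant $b$ and reduces at $b=0$ to the quadratic family $P_a(x)=x^2+a$. Numerical pictures of its parameter plane show thin strips growing out of the periodic windows of the quadratic family. Some of them run far from the line $b=0$, while others soon collide. This work is about the height that they reach. We begin with the definitions.

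\begin{defi}\label{window}
A \emph{renormalization interval of period $p\ge2$} of $P_a$ is a segment $I_a$ with endpoints $\pm\beta\ne0$ such that $P_a^p(\beta)=\beta$, $DP_a^p(\beta)\ge1$, $P_a^p(I_a)\subset I_a$, and the segments $P_a^j(I_a)$, $0\le j<p$, have disjoint interiors. A \emph{window} is a maximal parameter interval $\cI$ on which such a segment persists continuously.
\end{defi}

The following facts are classical \cite{DH,MT,MS}. A window is a segment, and contains exactly one parameter, its \emph{center}, at which $0$ has minimal period $p$. Every such parameter is the center of a window. We have $P_a^p(0)=-\beta$ exactly at the left endpoint. We have $DP_a^p(\beta)=1$ exactly at the right endpoint, and there $\beta$ attracts $I_a$. Throughout the window, either $\beta$ has minimal period $p$, or it has minimal period $p/2$ and negative multiplier.

For $C>0$, let $E_C$ be the set of windows $\cI$ such that
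\[P_a^j(I_a)\cap(-C,C)=\emptyset\qquad\text{for all } a\in\cI \text{ and } 0<j<p.\]
Every window belongs to some $E_C$.

\begin{defi}\label{strip}
A \emph{path of sinks} of period $p$ is a continuous path of triples $(a,b,z)$, where $z$ is a fixed point of $h_{ab}^p$ whose eigenvalues have modulus less than $1$. A \emph{strip of height $b_0$} over a window $\cI$ of period $p$ is a set
\[\{(a,b):\ |b|\le b_0,\ a_-(b)\le a\le a_+(b)\},\qquad [a_-(0),a_+(0)]=\cI,\]
with $a_\pm$ continuous, which has the following property. It contains the parameters of every path of sinks that starts from the critical cycle at the center of $\cI$ and stays in $\{|b|\le b_0\}$.
\end{defi}

The last property is the least that one can ask of a strip of renormalizable maps, since the sink is born on the right edge and has become unstable on the left edge. We keep the definition weak so that our negative result does not depend on a choice of the meaning of ``Hénon-like''. Our positive result gives much more.

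Berger \cite[Thm.~0.6]{Be14} considered the subset $E_{C\Lambda}\subset E_C$ of windows for which, in addition, orbits of length $k$ that avoid $(-C,C)$ have derivative at least $C\Lambda^k$, with $\Lambda>1$. He proved that they extend to renormalization strips of a common, non-explicit height $b_0(C,\Lambda)$. He proposed the parabolic case as the next step, and asked about the geometry of these domains when $b_0$ is independent of the window \cite[Question~0.5]{Be14}. We take up both problems in the following form.

\begin{ques}\label{question}
Can the height be chosen independently of $\Lambda$? Can it be chosen independently of the window?
\end{ques}

The answer to the first part is yes, with a polynomial bound.

\begin{theo}\label{A}
For every integer $r\ge2$ there is $K>0$ with the following property. Let $0<C\le1/2$ and let $\cI\in E_C$ have period $p$. Then there is a strip of height
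\[b_0=C^K\]
over $\cI$, with edges of class $C^1$, such that for every $(a,b)$ in it with $b\neq0$:
\begin{enumerate}[(1)]
\item $h_{ab}^p$ sends a closed box $\Omega$ into itself. Two opposite sides of $\Omega$ lie in the strong stable manifold of a fixed point $B$ of $h_{ab}^p$.
\item In a $C^r$-chart, $h_{ab}^p|\Omega$ is $|b|^{p/2}$-$C^r$-close to $(x,y)\mapsto(P(x)+y,0)$. The map $P$ is unimodal with negative Schwarzian derivative, $P'(0)=0$ and $P''(0)=2$. It sends a segment $I\ni0$ into itself and $\partial I$ to the endpoint which corresponds to $B$.
\item On the right edge, $B$ has the eigenvalue $1$. On the left edge, $|I\setminus P(I)|\le b_0^{p/4}|I|$.
\end{enumerate}
\end{theo}

This covers windows whose orbits spend arbitrarily long times near almost parabolic cycles, possibly at several scales. The windows of essentially bounded type which accumulate on $a=-7/4$ \cite{Hi} are an example. They lie in a single $E_C$, but in no single $E_{C\Lambda}$.

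The answer to the second part of Question \ref{question} is no, and a power of $C$ is the right form for the height.

\begin{theo}\label{B}
There is $K'>0$ such that for every small $C>0$, the centers of two disjoint windows of $E_C$ are joined by a path of sinks contained in $\{|b|\le K'C^2\}$. Neither of them has a strip of height $K'C^2$.
\end{theo}

Thus the supremum $b_*(C)$ of the heights which serve for all of $E_C$ satisfies
\[C^K\le b_*(C)\le K'C^2\qquad\text{for small } C.\]
Although the shape of a strip can be lost, the property of stretching across holds for all windows and in the whole dissipative range.

\begin{theo}\label{Cthm}
For every window and every $b_1\in(-1,1)$, there is a path of sinks of zero trace from the critical cycle at its center to the line $b=b_1$.
\end{theo}

\paragraph{What remains open}
We do not determine the best exponent in Theorem \ref{A}. It is at least $2$, and we expect it to be $2$. Also, as in the proof given in \cite{Be14}, our strip is the region swept out by a family of renormalizations. Its left edge is fixed only up to the exponentially small error in (3), and we do not identify it with a curve of tangencies.

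\paragraph{Relation to earlier work on the Hénon family}
Renormalization of Hénon-like maps with stationary or bounded combinatorics is developed in \cite{CLM,Ha,Ya}. Unbounded periods are treated in \cite{Be14,Be18} along uniformly hyperbolic chains. From \cite{Be14} we borrow the idea of a pseudo-invariant foliation away from the critical line. We do not linearize, which would be impossible near parabolic cycles.

The mechanism of Theorem \ref{B} is the swallow of Milnor \cite{Mi}. Berger \cite{Be18} proved that swallows occur in the Hénon family. De Carvalho, Hall and Hazard \cite{CHH} studied the combinatorics of the pairs of windows that they join, and computed curves of zero trace numerically. What we add is the size $C^2$. The proof of Theorem \ref{Cthm} is a degree argument, in the spirit of the continuation of cascades \cite{SY}.

\paragraph{Relation to earlier work on transversality}
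The foliation reduces Theorem \ref{A} to a problem on interval maps which are close to quadratic maps, but only finitely smooth. We need their bifurcations to be transversal, uniformly in the combinatorics. This is Theorem \ref{T}. It also implies that the monotonicity of the quadratic family survives every $C^{22}$-small perturbation (Corollary \ref{mono}), which to our knowledge is new. The methods of \cite{MT,Ts,LSvS} need holomorphic extensions, as does the recent preprint \cite{BR} on power laws.

The equation that we solve is the twisted cohomological equation used for analytic maps in \cite{Ly,ALM}; see also \cite{CvS}. We combine two known ideas. One is the asymptotically holomorphic extension of interval maps, as in \cite{GSS}. The other is the convergence of the Poincaré series by an area argument \cite{Su}.

\subsection*{Notations}
The Schwarzian derivative of $g$ is $Sg$. A cycle of an interval map is \emph{repelling} if its multiplier has modulus greater than $1$. We use the \emph{minimum principle}: if $Sg<0$ and $g'\neq0$ on a segment, then $|g'|$ has no local minimum in its interior. Unless stated otherwise, the $C^N$-norm of a family includes the derivatives with respect to the parameters. Integrals over $\mathbb C$ are with respect to area.

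\section{Transversality in the quadratic family revisited}

We recall the inequality of Tsujii \cite{Ts} (see also \cite{LSvS}). If $0$ has minimal period $n$ for $P_a$, then
\begin{equation}\label{tsujii}
\frac{\partial_a\big(P_a^n(0)\big)}{DP_a^{n-1}(a)}>0.
\end{equation}

Put $J=[-3,3]$. Let $\cU$ be the set of maps $g\in C^{22}(J,\R)$ such that $\|g-P_a\|_{C^{22}}<\epsilon_0$ for some $|a|\le3$. For $\epsilon_0$ small, such a map has a unique critical point $c$. The following is proved in \S\ref{proofT}.

\begin{theo}\label{T}
There are $\epsilon_0,M>0$ such that for every $g\in\cU$ there is a linear map $v\mapsto(t_v,\alpha_v)$, which associates to $v\in C^{16}(J,\R)$ a real number and a function on $\R$, with $(t_1,\alpha_1)=(-1,0)$ and
\begin{equation}\label{tce}
v+t_v=\alpha_v\circ g-g'\cdot\alpha_v\quad\text{on }J,\qquad |t_v|+\sup|\alpha_v|\le M\|v\|_{C^{16}}.
\end{equation}
If $g$ has a non-repelling cycle $(x_j)_j$, this linear map can be chosen so that moreover
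\begin{equation}\label{mult}
\frac{d}{ds}\Big|_{s=0}\ \prod_j(g+sv)'\big(x_j+s\alpha_v(x_j)\big)=0.
\end{equation}
\end{theo}

\begin{rema}\label{use}
We call $v$ \emph{horizontal} if $t_v=0$. The theorem will be used in two ways.

(a) Deform $g$ with a horizontal velocity $v$, and move a point $x$ with velocity $\alpha_v(x)$. By \eqref{tce}, its iterate $g^j(x)$ moves with velocity $\alpha_v(g^j(x))$. For $x=c$ and $j\ge1$, this holds whatever the velocity of $c$.

(b) A non-zero linear form $\Xi$ which vanishes on the horizontal vectors is a multiple of $v\mapsto t_v$. Hence $\Xi(1)\ne0$, and $\Xi(v)$ has the sign of $\Xi(1)$ whenever $\|v-1\|_{C^{16}}<1/M$.
\end{rema}

\begin{coro}\label{mono}
There is $\epsilon_1>0$ with the following property. Let $(g_a)_{|a|\le5/2}$ be a $C^1$ path in $C^{22}(J,\R)$ such that $g_a-P_a$ and $\partial_ag_a-1$ have $C^{22}$-norm less than $\epsilon_1$ for each $a$. Then the kneading sequence of $g_a$, and hence its topological entropy, is monotone in $a$.
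\end{coro}

\begin{proof}
Suppose that $c$ has minimal period $n$ for some $g\in\cU$. Let $\Xi_g(v)$ be the derivative of $g^n(c)-c$ in the direction $v$, divided by $Dg^{n-1}(g(c))$. This form is non-zero. If $v$ is horizontal, \eqref{mult} says that $c$ moves with velocity $\alpha_v(c)$, so $\Xi_g(v)=0$. Thus Remark \ref{use}(b) applies.

Now let $g=g_a$. Among the maps $g+s(P_a-g)+\gamma$, with $s,\gamma\in\R$, the relation ``$c$ has minimal period $n$'' defines locally a graph $\gamma(s)$ of slope at most $M\epsilon_1$. The relation is closed, because a superattracting cycle cannot be a limit of cycles of a fixed larger period. So the graph extends to $s=1$, where the map is quadratic. Along it $\Xi(1)$ does not vanish, and at $s=1$ it is positive by \eqref{tsujii}. Therefore $\Xi_{g_a}(\partial_ag_a)>0$ whenever the critical point of $g_a$ is periodic. This is the positive transversality condition, which implies monotonicity \cite{Ts,LSvS}.
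\end{proof}

We also need three consequences of the negative Schwarzian derivative, proved in \S\ref{proofS}.

\begin{lemm}\label{S}
There is $L>1$ such that the following holds for every $g\in\cU$.
\begin{enumerate}[(a)]
\item If $x$ has minimal period $q$ and multiplier $1$, then $D^2g^q(x)\neq0$.
\item If $g_n\to g$, and if $x_n\to x$ has minimal period $q$ for $g_n$ with $|Dg_n^q(x_n)|\ge1$, then $x$ has minimal period $q$.
\item Suppose that $P=g^p$ is unimodal on a segment $I\ni c$ with endpoints $\beta,\beta'$, that $P(\partial I)=\{\beta\}$ and that $P(c)=\beta'$. Then $|P'|\ge1+L^{-p}$ at every fixed point of $P$ in $I$.
\end{enumerate}
\end{lemm}

\section{Normal forms along a non-recurrent chain}\label{NF}

Fix $r\ge2$, put $N=r+25$, and let $0<C\le1/2$. The letter $A$ stands for a number of the form $C^{-k}$, where $k$ depends only on $r$ and may increase from one occurrence to the next. We put $\epsilon=C^K$, where $K$ is chosen last. Thus $A\epsilon$ is as small as we wish.

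Write $b=\epsilon\tau$. The parameters are $|a|\le3$ and $|\tau|\le1$. After rescaling $y$, the Hénon map becomes
\[H(x,y)=(x^2+a+\epsilon y,\,-\tau x).\]
We first straighten the contracted direction away from the critical line.

\begin{prop}\label{fol}
There are coordinates $(\xi,y)$ on $\R\times[-5,5]$, given by $x=X(\xi,y)$ with $X(\xi,0)=\xi$ and $\|X-\xi\|_{C^N}\le A\epsilon$, in which for $|\xi|\le4$
\[H(\xi,y)=\big(\Gamma(\xi,y),\,-\tau X(\xi,y)\big),\qquad\|\Gamma-P_a(\xi)\|_{C^N}\le A\epsilon.\]
The function $\Gamma$ does not depend on $y$ when $|\xi|\ge C/4$.
\end{prop}

Near the critical line, $\Gamma$ does depend on $y$. The right value of $y$ there is dictated by the itinerary of the orbit. This gives a one-dimensional model of the return map.

\begin{prop}\label{model}
Let $p\ge2$ and $\omega_1,\dots,\omega_{p-1}\in\{\pm1\}$. There is a family of maps $g=g_{a\tau}\colon J\to\R$, with $\|g-P_a\|_{C^N}\le A\epsilon$ and $g_{a0}=P_a$, which has the following property.

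Put $P=g^p$. Let $I$ be a segment such that $P(I)\subset I$ and $\omega_j\,g^j(I)\subset[C/2,5/2]$ for $0<j<p$. Then there is a chart $\Phi$ from the $\eta$-neighborhood of $I\times\{0\}$ into $\R^2$, with $\eta=A^{-p}$ and depending continuously on the parameters, such that:
\begin{enumerate}[(i)]
\item For fixed parameters, on the $\eta^2$-neighborhood of $I\times\{0\}$, the map $\cR=\Phi^{-1}\circ h_{ab}^p\circ\Phi$ is $A^p|b|^p$-$C^r$-close to $(s,Y)\mapsto(P(s)+Y,0)$.
\item The fixed points of $\cR$ are exactly the points $(s,0)$ with $P(s)=s$. At such a point, $\det(\id-D\cR)$ is a positive multiple of $1-P'(s)$.
\end{enumerate}
\end{prop}

Both propositions are proved in \S\ref{proofNF}. The bounds on $g$ do not depend on $p$.

\section{Renormalization of Hénon maps}

\subsection{Continuation of a window in the model}

Let $\cI\in E_C$ have period $p$, let $\omega_j$ be the sign of $P_a^j(I_a)$, and let $g$ be given by Proposition \ref{model}. To leave room for the thickness of the box $\Omega$, we lower the critical value slightly. Let $\chi_0\colon\R\to[0,1]$ be smooth, supported in $[-1,1]$ and equal to $1$ near $0$. Put
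\[\tilde g(\xi)=g(\xi)-\tau^2\epsilon^{p/3}\chi_0\Big(\frac{\xi-c}{\rho}\Big),\qquad\rho=(C/8)^p,\qquad\tilde P=\tilde g^p.\]
The critical point of $\tilde g$ is $c$, and $\tilde g=g$ on $\{|\xi|\ge C/2\}$. As $p\ge2$,
\begin{equation}\label{close}
\|\tilde g-P_a\|_{C^{23}}\le A\epsilon+A^p\epsilon^{p/3}\le\epsilon^{1/2}.
\end{equation}
For $\beta\ne c$, let $\beta'$ be the other point with $\tilde g(\beta')=\tilde g(\beta)$, and let $I$ be the segment between them.

\begin{prop}\label{cont}
There are $C^1$ functions $a_-<a_+$ of $\tau\in[-1,1]$, with $[a_-(0),a_+(0)]=\cI$, and a continuous function $\beta$ on $\{a_-(\tau)\le a\le a_+(\tau)\}$, with $I=I_a$ at $\tau=0$, such that
\[\tilde P(\beta)=\beta,\qquad\tilde P'(\beta)\ge1,\qquad\tilde P(I)\subset I,\qquad\omega_j\,\tilde g^j(I)\subset[C/2,5/2]\quad(0<j<p).\]
For $a=a_-(\tau)$ we have $\tilde P(c)=\beta'$. For $a=a_+(\tau)$ we have $\tilde P'(\beta)=1$, and $\tilde P'<1$ at the points of $I\setminus\{\beta\}$ close to $\beta$.
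\end{prop}

\begin{proof}
We transport the window by a flow. Let $q\in\{p,p/2\}$ be the minimal period of $\beta$ on $\cI$. Let $\mathcal M$ be the set of $(a,\tau,\beta)$ such that $\beta\neq c$ has minimal period $q$ for $\tilde g$, and such that the numbers
\begin{equation}\label{points}
\omega_j\,\tilde g^j(c),\qquad\omega_j\,\tilde g^j(\beta)\qquad(0<j<p)
\end{equation}
lie in $(C/2,5/2)$. On $\mathcal M$, the segment $\tilde g^j(I)$ has endpoints $\tilde g^j(c)$ and $\tilde g^j(\beta)$ for $0<j\le p$, and $\tilde P$ is unimodal on $I$. If $q=p/2$, the signs $\omega_j$ force the multiplier of $\beta$ to be negative.

Let $\mathcal W\subset\mathcal M$ be defined by $\tilde P'(\beta)\ge1$ and $\tilde P(c)\in I$. Its boundary in $\mathcal M$ lies in the two \emph{faces}
\[\mathcal F_+=\mathcal W\cap\{\tilde P'(\beta)=1\},\qquad\mathcal F_-=\mathcal W\cap\{\tilde P(c)=\beta'\}.\]
They are disjoint by Lemma \ref{S}(c). Since $|\tilde g'|\le6$ on $[-5/2,5/2]$, on $\mathcal W$ we have
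\begin{equation}\label{size}
|\beta-c|\ge6^{-p},\qquad|\beta'-c|\ge6^{-p}.
\end{equation}

\emph{Near $\mathcal W$, the set $\mathcal M$ is a surface and the faces are regular curves.} By \eqref{close}, Remark \ref{use}(b) applies to $v=\partial_a\tilde g$. Where the multiplier of $\beta$ is not $1$, the set $\mathcal M$ is locally a graph over $(a,\tau)$. It remains to examine three cases.

On $\mathcal F_+$ with $q=p$, let $\Xi(v)$ be the derivative of $\tilde g^p(\beta)$ in the direction $v$, the point $\beta$ being kept fixed. It is non-zero because the points of the cycle are distinct. For horizontal $v$ it equals $(1-\tilde P'(\beta))\alpha_v(\beta)=0$. So $\partial_a\tilde P(\beta)\ne0$, and $\mathcal M$ is a surface tangent to the $\beta$-direction. In this direction the derivative of $\tilde P'(\beta)$ is non-zero by Lemma \ref{S}(a).

On $\mathcal F_+$ with $q=p/2$, let $\Xi(v)$ be the derivative of the multiplier of the continuation of $\beta$. It is non-zero, and it vanishes on horizontal vectors by \eqref{mult}. So the multiplier has non-zero derivative in $a$.

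On $\mathcal F_-$, let $\Xi(v)$ be the derivative of $\tilde g^{p+1}(c)-\tilde g(\beta)$, where $\beta$ follows its continuation. It is non-zero on a bump function at $c$, and it vanishes on horizontal vectors by Remark \ref{use}(a). So this local equation of $\mathcal F_-$ has non-zero derivative in $a$.

\emph{The vector field.} At a point of $\mathcal W$, choose $\dot a$ so that $v=\dot a\,\partial_a\tilde g+\partial_\tau\tilde g$ is horizontal. By \eqref{tce} and \eqref{close}, both $\dot a$ and $\|v\|_{C^{16}}$ are $O(\epsilon^{1/2})$. Hence $\sup|\alpha_v|<C/4$. By Remark \ref{use}(a) and \eqref{mult}, the vector $(\dot a,1,\alpha_v(\beta))$ has the following properties:
\begin{itemize}
\item its $\tau$-component is $1$;
\item it is tangent to $\mathcal M$, and to the face through the point if there is one;
\item the derivatives of the functions \eqref{points} along it have modulus less than $C/4$.
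\end{itemize}
Each such vector extends to a local $C^1$ vector field with these properties. (At a point of a face, use $\tau$ and the equation of the face as coordinates.) The properties are convex, so a partition of unity gives such a field on a neighborhood of $\mathcal W$ in $\mathcal M$.

\emph{The flow.} The window is an arc in $\mathcal W\cap\{\tau=0\}$ which meets the faces only at its endpoints. On it, the functions \eqref{points} take values in $[C,2]$. A trajectory issued from this arc cannot cross a face. As long as $|\tau|\le1$, the functions \eqref{points} stay in $[3C/4,9/4]$ along it. By \eqref{size} and Lemma \ref{S}(b), it stays in a compact subset of $\mathcal W$. So it is defined for all $\tau\in[-1,1]$.

At time $\tau$ we obtain an arc from $\mathcal F_-$ to $\mathcal F_+$ whose interior avoids the faces. On this interior $\beta$ is repelling, so the coordinate $a$ is locally injective, hence strictly monotone. The arc is therefore a graph over a segment $[a_-(\tau),a_+(\tau)]$. Its endpoints follow trajectories, and keep their order by continuity.

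It remains to check the last assertion. If $q=p$, then $\tilde P''(\beta)$ does not vanish along the right edge, so the assertion follows from the case $\tau=0$. If $q=p/2$, then $\tilde P''(\beta)=0$ and $\tilde P'''(\beta)=S\tilde P(\beta)<0$.
\end{proof}

\subsection{Applications}

\subsubsection{Proof of Theorem \ref{A} on the height of the strips}

We take the region given by Proposition \ref{cont}, with $b=\epsilon\tau$ and $b_0=\epsilon$. By \eqref{size}, $g=\tilde g$ near $\beta$ and $\beta'$. Hence $g(I)\subset\tilde g(I)$, so Proposition \ref{model} applies to $I$, and $P(I)\subset\tilde P(I)\subset I$. The derivative of $g^{p-1}$ on $\tilde g(I)$ has modulus between $A^{-p}$ and $6^p$. Thus
\begin{equation}\label{margin}
A^{-p}\tau^2\epsilon^{p/3}\le|P(c)-\tilde P(c)|\le6^p\epsilon^{p/3}.
\end{equation}
Up to changing the signs of $s$ and $Y$, we assume that $P$ has a minimum at $c$, so that $\beta'<c<\beta$. Put $B=\Phi(\beta,0)$.

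\paragraph{The box.}
Let $b\ne0$. Put $d=\tau^2\epsilon^{p/2}$, and let $\delta=A^p|b|^p$ be the error in Proposition \ref{model}(i). For $K$ large, $\delta$ is much smaller than $d$, and $d$ is much smaller than $\eta^2$ and than the left side of \eqref{margin}. Also $|P'|\ge1/2$ within distance $10d$ of $\beta$ and of $\beta'$.

Write $\cR=(\cR_1,\cR_2)$. Let $\sigma\colon[-d,d]\to\R$ be $3$-Lipschitz with $\sigma(0)=\beta$. The function $\cR_1-\sigma\circ\cR_2$ is $O(\delta)$-close to $P(s)+Y-\beta$ in the Lipschitz norm. So its zero set in $\{|Y|\le d\}$ consists of two $3$-Lipschitz graphs. One of them, $s=\sigma^*(Y)$, passes through $(\beta,0)$. The other is within $4d$ of $\beta'$. On the first we have $|\cR_2|=O(\delta)|Y|$. Hence $\sigma\mapsto\sigma^*$ is a contraction for the distance $\sup|\sigma_1(Y)-\sigma_2(Y)|/|Y|$. Its fixed point $\sigma$ is the local strong stable manifold of $(\beta,0)$.

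For this $\sigma$, the set $\{|Y|\le d,\ \cR_1\le\sigma\circ\cR_2\}$ is the box between the two graphs. On it we have $|\cR_2|\le d$ and, by \eqref{margin},
\[\sigma(\cR_2)\ge\cR_1\ge P(c)-2d>\beta'+4d.\]
So $\cR$ sends the box into itself. Its image by $\Phi$ is $\Omega$, and (1) is proved.

The change of variables $(s,Y)\mapsto\frac12P''(c)\cdot(s-c,Y)$ normalizes $P$. It multiplies the error $\delta$ by at most $A^p$, which gives (2). Assertion (3) follows from Proposition \ref{model}(ii), \eqref{size} and \eqref{margin}.

\paragraph{The sink cannot leave.}
A sink satisfies $\det(\id-D\cR)>0$ and $|\tr D\cR|<1+|b|^p$. By Proposition \ref{model}(ii), $B$ is never a sink.

On the right edge, the minimum principle gives $0<P'<1$ on $(c,\beta)$. So $P(s)>s$ on $[c,\beta)$, and then also on $[\beta',c]$. Thus $\beta$ is the only fixed point of $P$ in $I$.

On the left edge, $P$ sends $[c-\rho,c+\rho]$ within $6^p(\rho^2+\epsilon^{p/3})$ of $\beta'$. By \eqref{size} it has no fixed point in that segment. So its fixed points in $I$ are fixed points of $\tilde P$ with the same multiplier. By Lemma \ref{S}(c) and Proposition \ref{model}(i), they satisfy $|\tr D\cR|\ge1+L^{-p}-2\delta>1+|b|^p$. They are not sinks.

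Now take a path of sinks in $\{|b|\le b_0\}$ which starts from the center. Consider the times at which its parameter is in our region and its sink is $\Phi(s,0)$, with $s\in I$ and $P(s)=s$. They form a closed set. At such a time, by what precedes, the parameter is not on an edge, $s$ is interior to $I$, and $P'(s)\ne1$. So $s$ persists in $I$, and it gives the unique continuation of the sink. The set of these times is therefore also open, and the path stays in the region. \qed

\subsubsection{Proof of Theorem \ref{B} on colliding windows}

The orbits of $h_{ab}$ correspond to the solutions of
\begin{equation}\label{rec}
x_{i+1}=x_i^2+a-bx_{i-1}.
\end{equation}
We construct cycles of period $2n$, with $n$ large, which make two excursions from the critical line. The two excursions come back through opposite preimages of $0$.

\paragraph{The excursions.}
Let $(a+2,b,s,s')$ range over a small complex polydisk centered at $0$. Consider the equations
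\[x_0=s,\qquad x_n=s',\qquad x_i=\omega_i\sqrt{x_{i+1}-a+bx_{i-1}}\quad(0<i<n),\]
with signs $(\omega_1,\dots,\omega_{n-1})=(-,+,\dots,+,\pm)$. At the center of the polydisk there is a solution with $|x_i|\ge\sqrt{2-\sqrt2}>3/4$ for $0<i<n$. Near it, the right side is a contraction for the sup norm, uniformly in $n$. This gives holomorphic solutions $x_i^\pm(s,s')$ on a polydisk independent of $n$.

On a block of indices where the signs of two such solutions agree, their difference satisfies $|w_i|\le\frac23(|w_{i+1}|+|b||w_{i-1}|)$. So the influence of either end of the block decays at the rate $\lambda=3/4$. Hence there are holomorphic functions $S$ and $U^\pm$, depending also on $(a,b)$, such that
\[x_1^\pm(s,s')=S(s)+O(\lambda^n),\qquad x_{n-1}^\pm(s,s')=U^\pm(s')+O(\lambda^n).\]
By the Cauchy estimates the same holds for the derivatives. At $b=0$ we have $U^\pm(s')=\pm\sqrt{s'-a}$ and $S=-\beta_0(a)$, where $\beta_0(a)=(1+\sqrt{1-4a})/2$.

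\paragraph{A curve of sinks.}
The excursion $+$ from $s$ to $s'$, followed by the excursion $-$ from $s'$ to $s$, forms a cycle if and only if the two functions
\begin{align*}
F_+&=s^2+a-b\,x_{n-1}^-(s',s)-x_1^+(s,s'),\\
F_-&=s'^2+a-b\,x_{n-1}^+(s,s')-x_1^-(s',s)
\end{align*}
vanish. We add the equation $\partial_sF_+=0$. In the limit $n\to\infty$, the center of the polydisk solves these three equations, and there
\[\partial_aF_\pm=2/3,\qquad\partial_bF_\pm=\pm\sqrt2-\partial_bS,\qquad\partial_sF_\pm=0,\qquad\partial_s^2F_+=2.\]
By the implicit function theorem, for $n$ large they determine $(a,b,s)$ as real continuous functions of $s'$ on a fixed neighborhood of $0$ in $\R$. Moreover $|a+2|+|b|=O(s'^2+\lambda^n)$. Since $x_1^+$ does not depend on $s$ when $b=0$, the third equation gives $s=O(b)$.

These cycles are sinks. For $b=0$ they are superattracting, so let $b\neq0$. Let $k_\pm$ be the derivative of $x_n$ with respect to $x_1$, at fixed $x_0$, along each excursion. Then $1\le|k_\pm|\le5^n$. The map $(x_1,x_0)\mapsto(x_n,x_{n-1})$ has determinant $b^{n-1}$. Hence $\partial_2x_1^\pm=1/k_\pm$ and $\partial_1x_{n-1}^\pm=b^{n-1}/k_\pm$, where $\partial_1,\partial_2$ refer to the two arguments. So every solution $(\dot x_i)$ of the linearization of \eqref{rec} satisfies
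\[\frac{\dot x_n}{k_+}=\partial_sF_+\cdot\dot x_0-\frac{b^n}{k_-}\,\dot x_{-n}=-\frac{b^n}{k_-}\,\dot x_{-n}.\]
One eigenvalue of the cycle is thus $-b^nk_+/k_-$. As the determinant is $b^{2n}$, the other is $-b^nk_-/k_+$. Both have modulus at most $(5|b|)^n<1$.

\paragraph{The curve crosses $b=0$ twice.}
Let $\phi$ be the inverse branch of $P_a^{n-2}$ with signs $(-,+,\dots,+)$. If $a+2=O(\lambda^n)$, then $(2\beta_0(a))^n\asymp4^n$, and by bounded distortion
\begin{equation}\label{phi}
-\phi'\asymp4^{-n}\quad\text{on }[-3/2,3/2].
\end{equation}
Let $|s'|\le L_02^{-n}$, where $L_0$ is a large constant. The derivative in $b$ of $x_1^-(s',s)-x_1^+(s,s')$ is $o(1)$. Its value at $b=0$, for the same $a,s,s'$, is
\[w=\phi(-\sqrt{s-a})-\phi(\sqrt{s'-a}).\]
By \eqref{phi}, $w$ is positive and of order $4^{-n}$, with constants independent of $L_0$. The equation $F_+=F_-$ becomes
\[(2\sqrt2+o(1))\,b=s'^2-w.\]
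So $b<0$ at $s'=0$, and $b>0$ at $s'=\pm L_02^{-n}$. Therefore $b$ vanishes at two points $s'_-<0<s'_+$, and $b=O(4^{-n})$ between them. At $s'_\pm$ we have $s=0$, so the parameter is the center of a window $\cI_\pm$ of period $2n$. The two windows are disjoint, since $P_a^n(0)$ has opposite signs on them.

\paragraph{The distance to the critical point.}
Let $a\in\cI_\pm$, let $x_0\in I_a$ and put $x_j=P_a^j(x_0)$. The signs of $x_1,\dots,x_{2n-1}$ are the same as at the center, and $x_{2n+1}<0$. In particular $a<-1$, so the positive inverse branch of $P_a$ contracts $[0,\infty)$ by $1/2$. Taking $x_0=0$ gives $a^2+a-\beta_0(a)=O(2^{-n})$, hence $a+2=O(2^{-n})$.

If $x_j$ is close to $0$, the next three signs are therefore $-,+,+$. For $0<j<2n$ this happens only at $j=n$. Suppose that $|x_n|\le\kappa2^{-n}$. As $x_n$ is not interior to $I_a$, we have $|x_0|,|x_{2n}|\le|x_n|$. So $x_{n-1}$ is close to $\sqrt2$ and $x_{2n-1}$ is close to $-\sqrt2$. By \eqref{phi},
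\[x_n^2\ge x_n^2-x_0^2=x_{n+1}-x_1=\phi(x_{2n-1})-\phi(x_{n-1})\asymp4^{-n}.\]
This is impossible if the constant $\kappa>0$ is small. Hence $\cI_\pm\in E_{\kappa2^{-n}}$. Given a small $C$, we choose $n$ with $\kappa2^{-n-1}<C\le\kappa2^{-n}$. \qed

\subsubsection{Proof of Theorem \ref{Cthm} on the continuation of sinks}

Let $p$ be the period. Define $F_b\colon\R^{p+1}\to\R^{p+1}$ on the pairs $((x_i)_{i\in\mathbb Z/p\mathbb Z},a)$ by
\[F_b=\Big((x_{i+1}-x_i^2-a+bx_{i-1})_i,\ \ \tr\prod_i\begin{pmatrix}2x_i&1\\-b&0\end{pmatrix}\Big).\]
Let $Z$ be the set of its zeros $(x,a,b)$ with $b$ between $0$ and $b_1$. A point of $Z$ is a cycle whose eigenvalues have modulus $|b|^{p/2}<1$. It is a sink, so the minimal period is locally constant on $Z$.

The set $Z$ is compact. Indeed, with $m=\max|x_i|$ we have $|x_i^2+a|\le2m$ for all $i$. This gives $a\le1$ and $m\le1+\sqrt{1+|a|}$. If $a$ were very negative, all $|x_i|$ would exceed $2$. The cone $|\dot x_i|\ge|\dot x_{i-1}|$ would then be invariant and expanded, which is impossible at a sink.

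Since $Z$ is semialgebraic, it has finitely many components, and they are path connected. Let $Z_0$ be the component of the critical cycle at the center of the window. Its points with $b=0$ are superattracting cycles of minimal period $p$. At such a point, the derivative of the first $p$ components of $F_0$ with respect to $x$ has determinant $(-1)^{p-1}$. So the Jacobian of $F_0$ is $(-1)^{p-1}$ times the derivative in $a$ of the multiplier of the continued cycle. That derivative is
\[2\,DP_a^{p-1}(a)\cdot\partial_a\big(P_a^p(0)\big),\]
which is positive by \eqref{tsujii}. Thus all these zeros have the same index.

Take a bounded open neighborhood of $Z_0$ whose closure meets $Z$ only in $Z_0$. The Brouwer degree of $F_b$ on its slice at height $b$ does not depend on $b$. It is non-zero at $b=0$. Hence $Z_0$ meets $\{b=b_1\}$. \qed

\section{Proof of transversality (Theorem \ref{T})}\label{proofT}

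In this section, the constants implied by $O(\cdot)$ are absolute unless stated otherwise.

\subsection{Extension to the plane}

Let $g\in\cU$, and from now on put $a=g(c)$, so that $|a|\le4$. Then $g=P_a\circ\psi$, where
\[\psi(x)=(x-c)\sqrt{\frac{g(x)-g(c)}{(x-c)^2}}\]
is $O(\epsilon_0)$-$C^{20}$-close to the identity. We extend $\psi$ to $\R$ with the same bound, so that $\psi-\id$ is supported in $[-4,4]$.

Fix an even smooth function $\chi_1$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For a function $f$ supported in $[-4,4]$, put
\[\mathcal E_nf(x+iy)=\chi_1(y)\sum_{k=0}^nf^{(k)}(x)\frac{(iy)^k}{k!}.\]
It is supported in $\{|z|\le5\}$. For $|y|\le1$ the sum telescopes under $\bar\partial$, and so
\begin{equation}\label{dbar}
|\bar\partial\mathcal E_nf|=O\big(\|f\|_{C^{n+1}}|y|^n\big)\qquad(n\le16).
\end{equation}
Put $\Psi=\id+\mathcal E_{16}(\psi-\id)$ and $G=P_a\circ\Psi$. The map $\Psi$ is a diffeomorphism of $\mathbb C$ which is $O(\epsilon_0)$-$C^4$-close to the identity. It commutes with complex conjugation and preserves each half-plane.

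We endow the two half-planes with the hyperbolic metric $|dz|/|\im z|$. For a map $\phi$ between half-planes, let $j_\phi$ be its Jacobian for this metric, and $\Jac\phi$ its Euclidean Jacobian. The following is proved in \S\ref{proofcomp}.

\begin{lemm}\label{comp}
\begin{enumerate}[(a)]
\item At a point of imaginary part $y\ne0$, for the hyperbolic metric,
\[\|D\Psi^{-1}\|=1+O(\epsilon_0y^2),\qquad\|\nabla\log j_{\Psi^{-1}}\|=O(\epsilon_0y^2).\]
\item For every non-real $z$ with $|z|\le5$, the function
\[x\in J\mapsto k(x,z)=\frac1{\psi'(x)\,(\psi(x)-\Psi(z))}-\frac1{\partial\Psi(z)^2\,(x-z)}\]
has $C^{15}$-norm $O(\epsilon_0)$.
\end{enumerate}
\end{lemm}

\subsection{The Poincaré series}

The next lemma is the source of the uniformity. The only information that it uses on the critical orbit is that this orbit is real.

\begin{lemm}\label{poincare}
Let $\nu$ be supported in $\{|z|\le5\}$, with $|\nu(z)|\le|\im z|^{14}$. Then for every $x\in\R$,
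\[\sum_{n\ge0}\int\frac{|\nu(G^n(z))|}{|x-z|}=O(1).\]
\end{lemm}

\begin{proof}
All the inverse branches of all the iterates of $G$ are defined on each half-plane, and send it into a half-plane. We claim that for each such branch $\phi$, the function $\log j_\phi$ is $9$-Lipschitz for the hyperbolic metric.

First consider a branch $\zeta\mapsto z=\sqrt{\zeta-a}$. Put $\vartheta=\arg z$ and $\varsigma=\sin^2\vartheta$. The hyperbolic norm of its derivative is $|\cos\vartheta|\le1-\varsigma/2$, and its hyperbolic Jacobian is $\cos^2\vartheta$. The function $2\vartheta=\arg(\zeta-a)$ has hyperbolic gradient of norm $|\sin2\vartheta|$. So the gradient of $\log\cos^2\vartheta$ has norm $2\varsigma$.

A branch $\theta$ of $G^{-1}$ is such a square root followed by $\Psi^{-1}$. The latter is the identity near $z$ unless $|z|\le5$, and in that case $|\im z|^2\le25\varsigma$. By Lemma \ref{comp}(a), for $\epsilon_0$ small,
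\[\|D\theta\|\le1-\varsigma/3,\qquad\|\nabla\log j_\theta\|\le3\varsigma.\]
If the claim holds for $\phi$, then $\|\nabla\log j_{\phi\circ\theta}\|\le3\varsigma+9(1-\varsigma/3)=9$. The claim follows by induction.

Now put
\[F_\phi(\zeta)=\frac{\Jac\phi(\zeta)}{|x-\phi(\zeta)|}=j_\phi(\zeta)\,\frac{|\im\phi(\zeta)|^2}{|\im\zeta|^2\,|x-\phi(\zeta)|}.\]
The map $\phi$ and the functions $\log|\im z|$ and $\log|x-z|$ are $1$-Lipschitz. So $\log F_\phi$ is $14$-Lipschitz.

Let $W$ be the union of the unit disks centered at $\pm20i$. A point $\zeta$ with $|\zeta|\le5$ is at hyperbolic distance at most $\log(1/|\im\zeta|)+O(1)$ from every point of $W$ in its half-plane. Hence $|\im\zeta|^{14}F_\phi(\zeta)\le O(1)\inf_WF_\phi$, and so $\int|\nu|F_\phi\le O(1)\int_WF_\phi$. (Here $W$ is restricted to the domain of $\phi$.) We sum over all the branches and change variables:
\[\sum_{n\ge0}\int\frac{|\nu(G^n(z))|}{|x-z|}\le O(1)\sum_{n\ge0}\int_{G^{-n}(W)}\frac1{|x-z|}.\]
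For $|z|\ge19$ we have $|G(z)|\ge|z|^2-4$. So the sets $G^{-n}(W)$ are pairwise disjoint and contained in $\{|z|\le21\}$. The right side is therefore $O(1)$.
\end{proof}

\subsection{Solution of the equation}

For a function $\mu$ supported in $\{|z|\le5\}$, put
\[\cC\mu(x)=\frac1\pi\int\frac{\mu(z)}{x-z},\qquad\hat\mu=(\mu\circ G)\,\frac{\overline\Psi}{\Psi}\,\Jac\Psi,\qquad U\mu=\frac{\hat\mu}{(\partial\Psi)^2},\qquad R\mu(x)=\frac1\pi\int\hat\mu(z)\,k(x,z).\]
The functions $\hat\mu$ and $U\mu$ are supported in the same disk. As $\Jac\Psi\le|\partial\Psi|^2$, we have $|U\mu|\le|\mu\circ G|$.

Suppose that the integral $\cC\mu$ converges absolutely at every real point. For real $\xi\ne0$, the two-to-one substitution $\zeta=z^2+a$ and the symmetry $z\mapsto-z$ give
\[\cC\mu(\xi^2+a)-\cC\mu(a)=\frac1\pi\int\mu(z^2+a)\,\frac{\bar z}{z}\,\frac{2\xi^2}{\xi^2-z^2}=\frac{2\xi}\pi\int\mu(z^2+a)\,\frac{\bar z}{z}\,\frac1{\xi-z}.\]
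We take $\xi=\psi(x)$ and substitute $\Psi(z)$ for $z$. As $g'=2\psi\psi'$, we obtain
\begin{equation}\label{identity}
\cC\mu\circ g-\cC\mu(a)=g'\cdot(\cC U\mu+R\mu)\qquad\text{on }J\setminus\{c\}.
\end{equation}

Let $w\in C^{15}(J,\mathbb C)$. We extend it by a fixed bounded linear operator to a function supported in $[-4,4]$. Put
\[\nu=\bar\partial\mathcal E_{14}w,\qquad\mu_w=\sum_{n\ge0}U^n\nu.\]
By the Cauchy--Pompeiu formula, $\cC\nu=w$ on $J$. By \eqref{dbar} and Lemma \ref{poincare}, the series converges in $L^1$, and
\[\sup_{x\in\R}\int\frac{|\mu_w(z)|}{|x-z|}+\int|\mu_w\circ G|=O(\|w\|_{C^{15}}).\]
By Lemma \ref{comp}(b), the operator $w\mapsto R\mu_w$ of $C^{15}(J,\mathbb C)$ has norm $O(\epsilon_0)$. We choose $\epsilon_0$ so that this norm is at most $1/2$.

Given $v\in C^{16}(J,\R)$, the function $(v-v(c))/g'$ has $C^{15}$-norm $O(\|v\|_{C^{16}})$. So there is a unique $w$ such that
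\[R\mu_w-w=\frac{v-v(c)}{g'},\]
and $\|w\|_{C^{15}}=O(\|v\|_{C^{16}})$. Put $\alpha=\cC\mu_w$. Since $U\mu_w=\mu_w-\nu$, identity \eqref{identity} reads
\[\alpha\circ g-\alpha(a)=g'\cdot\alpha+v-v(c).\]
This also holds at $c$. We take $\alpha_v=\operatorname{Re}\alpha$ and $t_v=\alpha_v(a)-v(c)$. This proves \eqref{tce}. For $v=1$ we have $w=0$, so $(t_1,\alpha_1)=(-1,0)$.

\subsection{The multiplier}

Suppose first that the cycle $(x_j)$ has multiplier of modulus less than $1$. At a real point, $DG$ is the multiplication by $g'$, so the cycle attracts a complex neighborhood at an exponential rate. Hence, near $x_j$ and with a constant depending on $g$ and $w$,
\[|\mu_w(z)|\le\sum_n|\nu(G^n(z))|=O(|z-x_j|^{14}).\]
The difference quotient of $\cC\mu_w$ at $x_j$ is the Cauchy transform of $\mu_w(z)/(z-x_j)$. This function is integrable, and bounded near $x_j$, so its transform is continuous at $x_j$. Thus $\alpha_v$ is differentiable at each $x_j$. We differentiate \eqref{tce} there:
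\[v'(x_j)+g''(x_j)\,\alpha_v(x_j)=g'(x_j)\big(\alpha_v'(x_{j+1})-\alpha_v'(x_j)\big).\]
Multiplying by $\prod_{i\ne j}g'(x_i)$ and summing over $j$ gives \eqref{mult}.

Suppose now that the multiplier is $\pm1$. Choose $g_n\to g$ in $\cU$, equal to $g$ on the cycle and outside the $1/n$-neighborhood of $x_0$, so that the multiplier of the cycle for $g_n$ has modulus less than $1$. For every $x$ we have $g_n(x)=g(x)$ when $n$ is large. Take the pointwise limit, along a free ultrafilter, of the solutions $(t_v,\alpha_v)$ associated with $g_n$. It is linear in $v$ and satisfies \eqref{tce} and \eqref{mult}. \qed

\section{Proof of the normal forms}\label{proofNF}

\subsection{The foliation (Proof of Proposition \ref{fol})}

Let $\chi(x,y)$ be supported in $\{C/16\le|x|\le6,\ |y|\le6\}$ and equal to $1$ on $\{C/8\le|x|\le5,\ |y|\le5\}$, with $\|\chi\|_{C^N}\le A$. On the ball of functions $e(x,y,a,\tau)$ with $\|e\|_{C^N}\le C/16$, consider the operator
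\[e\longmapsto\frac{-\epsilon\chi}{2x+\tau\,e\circ H}.\]
On the support of $\chi$, the denominator has modulus at least $C/16$, and $e\mapsto e\circ H$ is a bounded linear operator for the $C^N$-norm. So our operator takes values of norm at most $A\epsilon$ and is $A\epsilon$-Lipschitz. It has a fixed point $e$, with $\|e\|_{C^N}\le A\epsilon$. Where $\chi=1$,
\[DH\cdot(e,1)=(2xe+\epsilon,\,-\tau e)=-\tau e\cdot(e\circ H,1).\]

Define $X$ by $\partial_yX=e(X,y)$ and $X(\xi,0)=\xi$. The bounds on $X$ and $\Gamma$ follow from the bound on $e$. For $C/4\le|\xi|\le4$, the leaf $y\mapsto(X(\xi,y),y)$, $|y|\le5$, lies in $\{\chi=1\}$. So $H$ sends it into a leaf, which means that $\Gamma(\xi,\cdot)$ is constant. \qed

\subsection{The model (Proof of Proposition \ref{model})}

Let $\theta_\pm\colon\R\to[-4,4]$ be families of functions with $\|\theta_\pm\|_{C^N}\le A$, such that $\theta_\pm(\Gamma(\xi,0))=\xi$ for $C/4\le\pm\xi\le3$. They are obtained by cutting off the two inverse branches of $\Gamma(\cdot,0)$. For $|y|\le5$ define
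\[V_0(\xi,y)=y,\qquad V_j(\xi,y)=-\tau X\big(\theta_{\omega_j}(\xi),\,V_{j-1}(\theta_{\omega_j}(\xi),y)\big),\qquad V=V_{p-1}.\]
These functions take values in $[-5,5]$. Let $A_0\ge5$ be a power of $1/C$ which bounds $\|\tau\theta_\pm\|_{C^N}$. If $\|V_{j-1}\|_{C^N}\le2A_0$, then $\|V_j\|_{C^N}\le A_0+A\epsilon\le2A_0$, because $\|X-\xi\|_{C^N}\le A\epsilon$. Moreover $\partial_yV_j=-\tau\,\partial_yX\cdot\partial_yV_{j-1}$, with the arguments shown above. By induction,
\begin{equation}\label{V}
\|V\|_{C^N}\le2A_0,\qquad\text{and for fixed parameters}\quad\|\partial_yV\|_{C^{N-1}}\le(A|b|)^{p-1}.
\end{equation}

Consider an $H$-orbit $(\xi_j,y_j)_{1\le j\le p}$ with $|y_1|\le5$ and $\omega_j\xi_j\in[C/4,3]$ for $0<j<p$. With $Q=\Gamma(\cdot,0)^{p-1}$, the definitions give
\begin{equation}\label{cross}
\xi_p=Q(\xi_1),\qquad y_p=V(\xi_p,y_1).
\end{equation}

By \eqref{V}, the equation $y=V(\xi,-\tau X(\xi,y))$ has a unique solution $y=u(\xi)$, and $\|u\|_{C^N}\le A$. We define
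\[g(\xi)=\Gamma(\xi,u(\xi)),\qquad\mathbf x(\xi)=X(\xi,u(\xi)).\]
Then $\|g-P_a\|_{C^N}\le A\epsilon$ and $\|\mathbf x-\id\|_{C^N}\le A\epsilon$. We have $g=\Gamma(\cdot,0)$ on $\{|\xi|\ge C/4\}$, so $P=Q\circ g$ near $I$. For $\tau=0$ we have $u=0$ and $g=P_a$.

\paragraph{The chart.}
A point of the plane is determined by its abscissa $x_0$ and the abscissa $x_1$ of its image. Let $\Phi(s,Y)$ be the point with
\[x_0=\mathbf x(s),\qquad x_1=X\big(Q^{-1}(s'),\,-\tau x_0\big),\qquad\text{where }s'=P(s)+Y\]
and $Q^{-1}=\theta_{\omega_1}\circ\dots\circ\theta_{\omega_{p-1}}$. For a suitable $\eta=A^{-p}$, on the $\eta$-neighborhood of $I\times\{0\}$ the orbit of this point satisfies $\omega_j\xi_j\in[C/3,11/4]$ for $0<j<p$. So \eqref{cross} holds, with $\xi_p=s'$. The map $\Phi$ is a chart, and its inverse, as a function of $(x_0,x_1)$, has $C^N$-norm at most $A^p$. The point $\Phi(s,0)$ has coordinates $(\xi,y)=(s,u(s))$.

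\paragraph{Proof of (i).}
By \eqref{cross}, the $p$-th iterate of $\Phi(s,Y)$ has coordinates
\[\big(s',\,V(s',-\tau\mathbf x(s))\big),\qquad\text{whereas }\Phi(s',0)\text{ has coordinates }\big(s',\,V(s',-\tau\mathbf x(s'))\big).\]
By \eqref{V}, the ordinates differ by a function of $(s,Y)$ of $C^r$-norm at most $A^p|\tau||b|^{p-1}$. In the coordinates $(\xi,y)$, the functions $x_0=X$ and $x_1=X^2+a+\epsilon y$ have $y$-derivatives of $C^{N-1}$-norm at most $A\epsilon$. So the pairs $(x_0,x_1)$ of our two points differ by at most $A^p|b|^p$ in $C^r$-norm. If $(s,Y)$ is $\eta^2$-close to $I\times\{0\}$, both points are in the image of $\Phi$, since $P(I)\subset I$. Applying $\Phi^{-1}$ gives (i).

\paragraph{Proof of (ii).}
A fixed point has $y_0=y_p\in[-5,5]$, so we can use the coordinates $(\xi,y)$. By \eqref{cross}, the components of $\id-H^p$ are
\[F_1=\xi-Q(\Gamma(\xi,y)),\qquad F_2=y-V(\xi-F_1,\,-\tau X(\xi,y)).\]
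Put $\tilde F_2=y-V(\xi,-\tau X(\xi,y))$. The maps $(F_1,F_2)$ and $(F_1,\tilde F_2)$ have the same zeros, and the same Jacobian at these zeros. The equation $\tilde F_2=0$ means $y=u(\xi)$, and on this curve $F_1=\xi-P(\xi)$. The Jacobian is therefore $(1-P'(\xi))\,\partial_y\tilde F_2$. By \eqref{V}, $\partial_y\tilde F_2$ is close to $1$. \qed

\section{Computational proofs}

\subsection{Proof of Lemma \ref{comp}}\label{proofcomp}

(a) Put $m=\im\Psi/y$. The functions $m$, $|\partial\Psi|$ and $\Jac\Psi$ are even in $y$, and $O(\epsilon_0)$-$C^2$-close to $1$. On the real line they are equal to $\psi'$, $\psi'$ and $\psi'^2$. So $|\partial\Psi|/m=1+O(\epsilon_0y^2)$. By \eqref{dbar}, the hyperbolic singular values $(|\partial\Psi|\pm|\bar\partial\Psi|)/m$ of $D\Psi$ are $1+O(\epsilon_0y^2)$.

The function $\log j_\Psi=\log(\Jac\Psi/m^2)$ is even in $y$ and vanishes on the real line. Hence its Euclidean gradient vanishes there, and is $O(\epsilon_0|y|)$ everywhere. Its hyperbolic gradient is thus $O(\epsilon_0y^2)$. As $m$ is close to $1$, the same bounds hold for $\Psi^{-1}$.

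(b) Put $d=|x-z|$. For $d\ge1$ the bound is clear, since $k=0$ when $\psi=\id$. Suppose that $d\le1$. Let $T$ be the Taylor polynomial of degree $16$ of $\psi$ at $\operatorname{Re}z$. Then
\[\Psi(z)=T(z),\qquad\partial\Psi(z)=T'(z)+O(\epsilon_0d^{16}),\qquad(\psi-T)^{(j)}(x)=O(\epsilon_0d^{17-j})\quad(j\le17).\]
Both $|\psi(x)-\Psi(z)|$ and $|T(x)-T(z)|$ are at least $d/2$. Hence, with
\[k_T(x)=\frac1{T'(x)\,(T(x)-T(z))}-\frac1{T'(z)^2\,(x-z)},\]
we have $\partial_x^j(k-k_T)=O(\epsilon_0d^{15-j})=O(\epsilon_0)$ for $j\le15$.

On the complex disk of radius $3$ centered at $\operatorname{Re}z$, the polynomial $T$ is $O(\epsilon_0)$-$C^1$-close to the identity, hence injective. The function $k_T$ is holomorphic there, because the two poles at $z$ cancel. It is $O(\epsilon_0)$ on the boundary circle. The Cauchy estimates give $\partial_x^jk_T(x)=O(\epsilon_0)$. \qed

\subsection{Proof of Lemma \ref{S}}\label{proofS}

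For $\epsilon_0$ small we have $Sg=S\psi-\frac32(\psi'/\psi)^2\le-1/7$ on $J\setminus\{c\}$. Also $g(x)>|x|$ for $|x|\ge5/2$, so the orbits which stay in $J$ lie in $[-5/2,5/2]$. By Singer's theorem \cite[Ch.~II.6]{MS}, the immediate basin of every non-repelling cycle contains $c$. In particular there is at most one such cycle.

(a) Otherwise $D^3g^q(x)=Sg^q(x)<0$, so $g^q$ sends a small segment around $x$ into its interior. Perturb $g$ in $\cU$ so that the same cycle becomes repelling. The $q$-th iterate then has a non-repelling fixed point on each side of $x$ in this segment. These two points belong to different cycles, a contradiction.

(b) Let $q'<q$ be the minimal period of $x$. If its multiplier were not $-1$, all the fixed points of $g_n^q$ near $x$ would be fixed by $g_n^{q'}$. So the multiplier is $-1$. Then $g_n^{2q'}$ is increasing near $x$, and $q=2q'$. The map $g_n^q$ fixes the two nearby points $x_n$ and $g_n^{q'}(x_n)$, with derivative at least $1$ at both. By the minimum principle its derivative exceeds $1$ between them, which is absurd.

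(c) All the cycles of $g$ are repelling. Indeed, a non-repelling cycle attracts $c$, so it would be the cycle of $\beta$. The component of its immediate basin which contains $c$ is periodic, so its closure would contain $\beta$. Then the segment between $c$ and $\beta$, and its image $I$ under $P$, would be attracted to this cycle. This is impossible, since $P$ has infinitely many periodic points in $I$.

Translate a fixed point of $P$ to $0$, and put $F=P^2$ and $\lambda=F'(0)>1$. There is an absolute constant $L_1$ such that $F$ is defined and increasing on $[-L_1^{-p},L_1^{-p}]$, with $C^4$-norm at most $L_1^p$. It has no other fixed point there, since two consecutive fixed points of an increasing map cannot both be repelling. So $F(t)>t$ and $F(-t)<-t$ for $0<t\le L_1^{-p}$. By Taylor's formula, for a larger absolute constant $L_2$ and for $0<t\le L_2^{-p}$,
\[\lambda>\frac{\lambda t}2\Big(\frac1{F(t)}-\frac1{F(-t)}\Big)=1-\frac{SF(0)}6\,t^2+O(L_2^pt^3).\]
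The chain rule gives $SF(0)\le-1/7$. Taking $t=L_3^{-p}$ with $L_3$ large, we get $\lambda\ge1+t^2/50$. This proves (c). \qed

\begin{thebibliography}{LSvS}

\bibitem[ALM]{ALM} A.~Avila, M.~Lyubich and W.~de Melo, Regular or stochastic dynamics in real analytic families of unimodal maps, \emph{Invent. Math.} 154 (2003).

\bibitem[BR]{BR} M.~Benedicks and A.~Rodrigues, Topological entropy for power-law unimodal maps, arXiv:2605.12238.

\bibitem[Be14]{Be14} P.~Berger, Normal forms and Misiurewicz renormalization for dissipative surface diffeomorphisms, arXiv:1404.2235.

\bibitem[Be18]{Be18} P.~Berger, Zoology in the Hénon family: twin babies and Milnor's swallows, arXiv:1801.05628.

\bibitem[CHH]{CHH} A.~de Carvalho, T.~Hall and P.~Hazard, Braid equivalence in the Hénon family I, arXiv:1506.04639.

\bibitem[CLM]{CLM} A.~de Carvalho, M.~Lyubich and M.~Martens, Renormalization in the Hénon family, I: universality but non-rigidity, \emph{J. Stat. Phys.} 121 (2005).

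\bibitem[CvS]{CvS} T.~Clark and S.~van Strien, Conjugacy classes of real analytic one-dimensional maps are analytic connected manifolds, arXiv:2304.00883.

\bibitem[DH]{DH} A.~Douady and J.~H.~Hubbard, On the dynamics of polynomial-like mappings, \emph{Ann. Sci. École Norm. Sup.} 18 (1985).

\bibitem[GSS]{GSS} J.~Graczyk, D.~Sands and G.~\'Swi\k{a}tek, Decay of geometry for unimodal maps: negative Schwarzian case, \emph{Ann. of Math.} 161 (2005).

\bibitem[Ha]{Ha} P.~Hazard, Hénon-like maps with arbitrary stationary combinatorics, \emph{Ergodic Theory Dynam. Systems} 31 (2011).

\bibitem[He]{He} M.~Hénon, A two-dimensional mapping with a strange attractor, \emph{Comm. Math. Phys.} 50 (1976).

\bibitem[Hi]{Hi} B.~Hinkle, Parabolic limits of renormalization, \emph{Ergodic Theory Dynam. Systems} 20 (2000).

\bibitem[LSvS]{LSvS} G.~Levin, W.~Shen and S.~van Strien, Positive transversality via transfer operators and holomorphic motions with applications to monotonicity for interval maps, arXiv:1902.06732.

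\bibitem[Ly]{Ly} M.~Lyubich, Feigenbaum--Coullet--Tresser universality and Milnor's hairiness conjecture, \emph{Ann. of Math.} 149 (1999).

\bibitem[MS]{MS} W.~de Melo and S.~van Strien, \emph{One-dimensional dynamics}, Springer, 1993.

\bibitem[Mi]{Mi} J.~Milnor, Remarks on iterated cubic maps, \emph{Experiment. Math.} 1 (1992).

\bibitem[MT]{MT} J.~Milnor and W.~Thurston, On iterated maps of the interval, in \emph{Lecture Notes in Math.} 1342, Springer, 1988.

\bibitem[SY]{SY} E.~Sander and J.~A.~Yorke, Period-doubling cascades for large perturbations of Hénon families, arXiv:0903.3607.

\bibitem[Su]{Su} D.~Sullivan, Conformal dynamical systems, in \emph{Lecture Notes in Math.} 1007, Springer, 1983.

\bibitem[Ts]{Ts} M.~Tsujii, A simple proof for monotonicity of entropy in the quadratic family, \emph{Ergodic Theory Dynam. Systems} 20 (2000).

\bibitem[Ya]{Ya} J.~Yang, On regular Hénon-like renormalization, arXiv:2411.08317.

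\end{thebibliography}
\end{document}
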